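# A short proof of the Colomo–Pronko formula for the emptiness formation probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colomo and Pronko expressed the emptiness formation probability of the domain-wall six-vertex model as a symmetric multiple contour integral. We prove their formula, for all weights, directly from the definition of the model. The proof consists of three lemmas, which rest on a geometric series, a one-variable residue computation and a Laplace expansion. It does not use the Yang–Baxter equation, the Izergin–Korepin determinant or orthogonal polynomials.

## 1. The theorem, earlier proofs, and what is new

Consider the $N\times N$ square lattice, with rows numbered from the top and columns from the right. Every edge carries an arrow, and every vertex has two incoming and two outgoing arrows. The arrows on the left and right boundaries point out, and those on the top and bottom boundaries point in.

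A vertex has weight $c$ if its two horizontal arrows disagree. Otherwise it has weight $a$ if its arrows are (right, up) or (left, down), and weight $b$ if they are (right, down) or (left, up). Let $a,b,c>0$, let $Z_N$ be the partition function, and put

$$
t=\frac ba,\qquad \Delta=\frac{a^2+b^2-c^2}{2ab},\qquad D(z,w)=t^2zw-2t\Delta z+1,\qquad f(z,w)=\frac{D(z,w)}{w-z}.
$$

The *emptiness formation probability* $F_N^{(r,s)}$ is the probability that, in each of the rows $1,\dots,s$, the edge immediately to the left of column $r$ points left.

On the $n\times n$ lattice, let $H_n^{(r)}$ be the probability that the unique $c$-vertex of the first row is in column $r$. Let $h_n(z)=\sum_r H_n^{(r)}z^{r-1}$, so that $h_n(1)=1$. With $V(z)=\prod_{j<k}(z_k-z_j)$, define the symmetric polynomial

$$
h_{N,s}(z_1,\dots,z_s)=\frac1{V(z)}\det\Big[z_j^{s-k}(z_j-1)^{k-1}h_{N-s+k}(z_j)\Big]_{j,k=1}^s. \tag{1}
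$$

Throughout, $\oint$ denotes integration of each variable $z_j$ over a small counterclockwise circle about $0$, with measure $dz_j/2\pi i$.

**Theorem 1** (the main result of Colomo and Pronko [1]). *Let $1\le r,s\le N$ and $u_j=(1-z_j)/D(z_j,1)$. Then*

$$
F_N^{(r,s)}=\frac{(-1)^{s(s+1)/2}Z_s}{s!\,a^{s(s-1)}c^s}\oint\frac{V(z)^2}{\prod_{j\ne k}D(z_j,z_k)}\prod_{j=1}^s\frac{D(z_j,1)^{s-1}}{z_j^r(z_j-1)^s}\;h_{N,s}(z_1,\dots,z_s)\,h_{s,s}(u_1,\dots,u_s).
$$

On the way we prove the unsymmetrized integral of [1], in the more general form found by Colomo, Pronko and Sportiello.

**Theorem 2** ([3]). *Let $s\le N$ and $1\le r_1\le\dots\le r_s\le N$. The probability that, for every $j\le s$, the edge of row $j$ immediately to the left of column $r_j$ points left equals $\oint W_s\,h_{N,s}$, where*

$$
W_s=\prod_{j=1}^s\frac1{z_j^{r_j}(1-z_j)}\prod_{1\le j<k\le s}\frac{f(z_j,1)}{f(z_j,z_k)}.
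$$

The proofs treat all regimes at once, including $\Delta=\pm1$. They hold unchanged for complex weights with $abc\ne0$ and $Z_1\cdots Z_N\neq0$.

### Earlier proofs

I know of two proofs of Theorem 1. The original one [1] has six stages:

1. The Yang–Baxter algebra gives a recurrence for a model with $2N$ spectral parameters.
2. The recurrence is solved using the Izergin–Korepin determinant.
3. A singular limit is taken in all $2N$ parameters.
4. Orthogonal polynomials convert the result into an integral.
5. The integral is symmetrized by a quoted identity of Kitanine, Maillet, Slavnov and Terras [6].
6. A second computation with the Izergin–Korepin determinant and orthogonal polynomials identifies (1) with a partition function.

The proof of Theorem 2 in [3] follows stages 1–4.

The second proof was proposed in [2], completed by Cantini, Colomo and Pronko [4], and developed further in [5]. It cuts the lattice below row $s$ and writes each part as an $s$-fold integral, again using the Yang–Baxter algebra and orthogonal polynomials. The resulting $2s$-fold integral is reduced by an antisymmetrization identity in two sets of variables and by the result of stage 6.

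### What is new

The formulas are known, and the contribution is the proof. Its key step is Lemma 2. Give each of the top $s$ rows its own variable. Then, *for each fixed state of the arrows below these rows*, integrating out the last variable imposes the constraint on the last row and resets that variable to $1$. So the integral can be evaluated one row at a time. This replaces stages 1–4.

The only input to Lemma 2 is the Bethe sum of Lemma 1. A single special case of that sum also replaces stages 5 and 6. Every step is proved below, and no result about the model is quoted.

Several ingredients have precedents.

- Lemma 1 is the classical coordinate Bethe ansatz [7]. See [8] for the expansion in words, and [9] for a version in terms of monotone triangles.
- The contour deformation in Lemma 2 appears in [3, §5], for $h_{N,s}$ and $r_s=N$. There it checks a formula already derived, and it relies on the Izergin–Korepin determinant. Here it is applied to each Bethe sum separately and to every $r_s$, which turns the check into a proof.
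- Partition functions with a few deformed rows are used as generating functions in [12], for example.
- The statement of Lemma 3 is from [1]. Identity (9) in its proof is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari [10], and we prove it by the kind of column operation used in [11].

The paper [1] also gives its result as a determinant of differential operators. The appendix derives this form as well. The intermediate formula of stage 2, for inhomogeneous columns, is bypassed and is not rederived.

## 2. The model, row by row

Let $x^{(s)}$ be the increasing list of columns in which the edge just below row $s$ points up. Thus $x^{(0)}=\varnothing$ and $x^{(N)}=(1,\dots,N)$.

Consider a row with list $y$ above it and list $x$ below it. Following the arrows from the right boundary shows that

$$
d_m=\#\{i:x_i\le m\}-\#\{i:y_i\le m\}
$$

is $0$ if the edge to the left of column $m$ points right, and $1$ if it points left. The row is therefore admissible exactly when all $d_m\in\{0,1\}$ and $d_N=1$. Equivalently, $x$ has one more entry than $y$, and

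$$
x_1\le y_1\le x_2\le\dots\le y_{s-1}\le x_s .
$$

We write $y\prec x$ for this relation between strictly increasing lists. Configurations are the chains $x^{(0)}\prec\dots\prec x^{(N)}$.

The event in Theorem 2 is

$$
x^{(j)}_j\le r_j\qquad(j=1,\dots,s). \tag{2}
$$

Indeed, suppose that all entries of $x^{(j-1)}$ are at most $r_{j-1}\le r_j$. Then $d_{r_j}=1$ in row $j$ exactly when all entries of $x^{(j)}$ are at most $r_j$.

For $y\prec x=(x_1,\dots,x_s)$ define a polynomial in $v$ by

$$
T_{x/y}(v)=v^{x_1-1}\prod_{j=1}^{s-1}\tau_j(y_j),\qquad
\tau_j(m)=v^{x_{j+1}-m-1}\cdot\begin{cases}1,&m=x_j,\\ D(v,v),&x_j<m<x_{j+1},\\ t^2v^2,&m=x_{j+1}.\end{cases}
$$

Suppose that $p$ of the $y_j$ fall in the second case and $q$ in the third. Then the row has $2p+1$ vertices of weight $c$. Its vertices of weight $b$ lie in the columns less than $x_1$, the columns strictly between some $y_j$ and $x_{j+1}$, and the $q$ columns $y_j=x_{j+1}$. Their number is $|x|-|y|-s+2q$, where $|x|=\sum x_j$. Since $D(1,1)=c^2/a^2$, the row has weight

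$$
a^{N-1}c\;t^{|x|-|y|-s}\,T_{x/y}(1).
$$

The exponents $|x|-|y|-s$ add up to zero over the $N$ rows. So a configuration has weight $a^{N(N-1)}c^N\prod_{s=1}^N T_{x^{(s)}/x^{(s-1)}}(1)$.

Now give row $j$ its own variable $z_j$. Put $\psi_\varnothing=1$ and

$$
\psi_x(z_1,\dots,z_s)=\sum_{y\prec x}\psi_y(z_1,\dots,z_{s-1})\,T_{x/y}(z_s),\qquad \Psi_n=\psi_{(1,\dots,n)}. \tag{3}
$$

The first row contributes $z_1^{r-1}$ when $x^{(1)}=(r)$. Hence

$$
\Psi_n(z,1,\dots,1)=\frac{Z_n}{a^{n(n-1)}c^n}\,h_n(z). \tag{4}
$$

We need two elementary facts about $D$ and $f$. First,

$$
D(z,w)=t^2z\,(w-z^*),\qquad\text{where}\quad z^*=\frac{2t\Delta z-1}{t^2z}.
$$

Second,

$$
f(w,v)f(v,z)-t^2=-\frac{D(v,v)\,D(w,z)}{(v-z)(v-w)}. \tag{5}
$$

With denominators cleared, (5) reads $D(w,v)D(v,z)+t^2(v-z)(v-w)=D(v,v)D(w,z)$. Both sides are affine in $z$, have slope $t^2wD(v,v)$, and agree at $z=v$.

## 3. The Bethe sum

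Let $\operatorname{Sym}$ denote the sum over all permutations of the variables.

**Lemma 1.** *For $x=(x_1<\dots<x_s)$,*

$$
\psi_x(z_1,\dots,z_s)=\operatorname{Sym}\Big[\prod_{j<k}f(z_j,z_k)\prod_j z_j^{x_j-1}\Big]. \tag{6}
$$

*Proof.* The case $s=1$ is clear. Put $v=z_s$. By (3) and induction,

$$
\psi_x=\operatorname{Sym}_{z_1,\dots,z_{s-1}}\Big[v^{x_1-1}S\prod_{j<k<s}f(z_j,z_k)\Big],\qquad S=\sum_{y\prec x}\ \prod_{j<s}\tau_j(y_j)\,z_j^{y_j-1}.
$$

Summing one factor of $S$ over its whole range gives

$$
\sum_{m=x_j}^{x_{j+1}}\tau_j(m)z_j^{m-1}=L_j+R_j,\qquad
L_j=v^{x_{j+1}-x_j}z_j^{x_j-1}f(z_j,v),\quad R_j=z_j^{x_{j+1}-1}f(v,z_j).
$$

To see this, note that the interior terms form a geometric series with sum

$$
D(v,v)\,\frac{v^{x_{j+1}-x_j-1}z_j^{x_j}-z_j^{x_{j+1}-1}}{v-z_j}.
$$

The two end terms are then absorbed by the identities $v-z+zD(v,v)=vD(z,v)$ and $D(v,v)+t^2v(z-v)=D(v,z)$.

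The $y_j$ range independently, except that collisions $y_j=y_{j+1}$ are forbidden. A collision forces both entries to equal $x_{j+1}$, so two collisions cannot share an index. A colliding pair has weight

$$
C_j=t^2v^{x_{j+2}-x_{j+1}}(z_jz_{j+1})^{x_{j+1}-1}.
$$

By inclusion–exclusion over collisions, $S$ is obtained as follows. Expand $\prod_j(L_j+R_j)$ into words in the letters $L$ and $R$. Then, in each word, replace every adjacent pair $R_jL_{j+1}$ by

$$
R_jL_{j+1}-C_j=t^{-2}C_j\big(f(z_{j+1},v)f(v,z_j)-t^2\big).
$$

By (5), this is $D(z_{j+1},z_j)$ times a function symmetric in $z_j,z_{j+1}$. After multiplication by $\prod_{i<k<s}f(z_i,z_k)$, a word containing this pair is thus antisymmetric in $z_j,z_{j+1}$, and $\operatorname{Sym}$ annihilates it.

Only the words $L_1\cdots L_{i-1}R_i\cdots R_{s-1}$ with $1\le i\le s$ remain. Such a word, times $v^{x_1-1}$, equals

$$
\prod_{j<i}z_j^{x_j-1}f(z_j,v)\cdot v^{x_i-1}\cdot\prod_{i\le j<s}z_j^{x_{j+1}-1}f(v,z_j).
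$$

It produces exactly the terms of (6) in which $v$ stands in position $i$. ∎

## 4. One integration per row

Fix $1\le r_1\le\dots\le r_s$. Write $I_s[P]=\oint W_sP$, and let $I_0$ be the identity. Choose the radius $\delta<1$ of the circles so small that $|z^*|>1$ whenever $0<|z|\le\delta$. Then $D(z,w)\ne0$ for $|z|\le\delta$ and $|w|\le1$, so

$$
W_s=V(z)\prod_j z_j^{-r_j}\times\big(\text{a function holomorphic for }|z_1|,\dots,|z_s|\le\delta\big). \tag{7}
$$

**Lemma 2.** *For $x=(x_1<\dots<x_s)$,*

$$
I_s[\psi_x]=\begin{cases}0,&x_s>r_s,\\[2pt] I_{s-1}\big[\psi_x(z_1,\dots,z_{s-1},1)\big],&x_s\le r_s.\end{cases}
$$

*Proof.* Suppose that $x_s>r_s$, and insert (6). The factor $V$ in (7) cancels all denominators in (6). In each term some variable $z_k$ carries the power $z_k^{x_s-1}$, and $x_s-1\ge r_s\ge r_k$. That term of the integrand is holomorphic in $|z_k|\le\delta$, so it integrates to zero.

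Now suppose that $x_s\le r_s$. Fix distinct $z_1,\dots,z_{s-1}$ on the circle, and put $v=z_s$. The integrand is

$$
W_{s-1}\,\frac{\psi_x(z_1,\dots,z_{s-1},v)}{v^{r_s}(1-v)}\prod_{i<s}\frac{f(z_i,1)}{f(z_i,v)}.
$$

As $v\to\infty$, we have $\psi_x=O(v^{x_s-1})$ by (6), and $f(z_i,v)\to t^2z_i\neq0$. So the integrand is $O(v^{-2})$, and the $v$-integral is minus the sum of the residues outside the circle. The poles there are at most simple and lie at $1,z_1^*,\dots,z_{s-1}^*$.

The pole $v=1$ contributes $W_{s-1}\,\psi_x(z_1,\dots,z_{s-1},1)$, which gives the claimed value. It remains to show that the residue at $v=z_j^*$ integrates to zero over $z_j$.

By (5), $f(z_j,z_i)f(z_i,z_j^*)=t^2$ for $i\ne j$. So this residue is

$$
\bigg[\frac{z_j^*-z_j}{t^2(1-z_j^*)}\prod_{i<s}f(z_i,1)\bigg]\cdot
\bigg[\frac{W_{s-1}}{(z_j^*)^{r_s}}\prod_{i<s,\ i\ne j}\frac{f(z_j,z_i)}{t^2}\bigg]\cdot
\bigg[\frac{\psi_x(z_1,\dots,z_{s-1},z_j^*)}{z_j}\bigg].
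$$

We check that each bracket is holomorphic in $z_j$ on the disc $|z_j|\le\delta$.

For the first bracket, this holds because $|z_j^*|>1$, and $z_j^*\to\infty$ as $z_j\to0$.

In the second bracket, the factor $V$ of $W_{s-1}$ cancels the poles at $z_j=z_i$. Also $(z_j^*)^{-r_s}$ vanishes at $z_j=0$ to order $r_s\ge r_j$, which cancels $z_j^{-r_j}$.

The third bracket is a Laurent polynomial in $z_j$, so it suffices to show that its numerator is $O(z_j)$. Put $z_s=z_j^*$ in (6) and let $z_j\to0$. Then $z_s\sim-1/(t^2z_j)$, and every factor $f$ stays bounded. The terms in which $z_j$ precedes $z_s$ vanish, because $f(z_j,z_j^*)=0$. Every other term contains $z_s^{x_p-1}z_j^{x_q-1}$ with $p<q$, and this is $O(z_j^{x_q-x_p})=O(z_j)$.

By Cauchy's theorem, the residue integrates to zero. ∎

Combining Lemma 2 with (3) gives

$$
I_s[\psi_x]=\mathbf 1_{x_s\le r_s}\sum_{y\prec x}I_{s-1}[\psi_y]\,T_{x/y}(1).
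$$

By induction, $I_s[\psi_x]$ is the sum of $\prod T(1)$ over the chains from $\varnothing$ to $x$ that satisfy (2).

Cutting chains at level $s$ gives $\Psi_N(z_1,\dots,z_s,1,\dots,1)=\sum_x\psi_x(z_1,\dots,z_s)B_x$, where $B_x$ is the sum of $\prod T(1)$ over the chains from $x$ to $(1,\dots,N)$. Applying $I_s$ term by term, we obtain

$$
\Pr\big[\text{event (2)}\big]=\oint W_s\,\frac{\Psi_N(z_1,\dots,z_s,1,\dots,1)}{\Psi_N(1,\dots,1)}. \tag{8}
$$

## 5. The determinant

**Lemma 3.** *For $1\le s\le N$,*

$$
\Psi_N(z_1,\dots,z_s,1,\dots,1)=\Psi_N(1,\dots,1)\,h_{N,s}(z_1,\dots,z_s).
$$

*Proof.* Define Laurent polynomials $e_k(z)=\big(z^k-(z^*)^k\big)/(z-z^*)$. We first show that

$$
\sum_{\sigma\in S_n}\operatorname{sgn}\sigma\prod_{j<k}\big(z_{\sigma(k)}-z^*_{\sigma(j)}\big)=\det\big[e_k(z_j)\big]_{j,k=1}^n. \tag{9}
$$

This is clear for $n=1$. For $n>1$, group the terms by $i=\sigma(n)$. By induction and Laplace expansion, the left side equals the determinant on the right with the entries $e_n(z_i)$ of the last column replaced by

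$$
\prod_{j\ne i}(z_i-z_j^*)=\frac{P(z_i)-P(z_i^*)}{z_i-z_i^*},\qquad P(\zeta)=\prod_{j=1}^n(\zeta-z_j^*).
$$

Since $P$ is monic of degree $n$, the new column is the old one plus a combination of the earlier columns. This proves (9).

For $x=(1,\dots,n)$ the monomial in (6) is $\prod_{j<k}z_k$, and $z_kD(z_j,z_k)=t^2z_jz_k(z_k-z_j^*)$. So (6) and (9) give

$$
V(z)\,\Psi_n(z_1,\dots,z_n)=\prod_j(tz_j)^{n-1}\,\det\big[e_k(z_j)\big]_{j,k=1}^n. \tag{10}
$$

We now change basis in this determinant. Let $E_n=\operatorname{span}(e_1,\dots,e_n)$. By (10), for distinct nonzero $z_2,\dots,z_n$, the Laurent polynomial

$$
z\mapsto z^{1-n}\prod_{k\ge2}(z-z_k)\;\Psi_n(z,z_2,\dots,z_n)
$$

lies in $E_n$. Its coefficients are continuous in $z_2,\dots,z_n$, so it still lies in $E_n$ when these all equal $1$. By (4),

$$
g_n(z):=(1-1/z)^{n-1}h_n(z)\in E_n .
$$

The functions $g_1,\dots,g_N\in E_N$ vanish at $z=1$ to orders exactly $0,\dots,N-1$. Hence they form a basis of $E_N$. Replacing $e_k$ by $g_k$ in (10), with $n=N$, changes the determinant only by a nonzero constant. Since $z^{N-1}g_k(z)=z^{N-k}(z-1)^{k-1}h_k(z)$, we conclude that $\Psi_N=C\,h_{N,N}$ for some constant $C$.

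Finally, at $z_s=1$ the last row of the matrix in (1) is $(1,0,\dots,0)$. Expanding along it gives

$$
h_{N,s}(z_1,\dots,z_{s-1},1)=h_{N,s-1}(z_1,\dots,z_{s-1}),\qquad h_{N,0}=1.
$$

Setting variables equal to $1$ in $\Psi_N=C\,h_{N,N}$ now gives both $C=\Psi_N(1,\dots,1)$ and the lemma. ∎

## 6. Proof of the theorems

Theorem 2 follows at once from (8) and Lemma 3.

For Theorem 1, take all $r_j=r$. By definition $f(z_j,1)=1/u_j$. Direct expansion gives

$$
D(u_j,u_k)=\rho\,D(z_k,z_j),\qquad u_k-u_j=\rho\,(z_j-z_k),\qquad \rho=\frac{D(1,1)}{D(z_j,1)D(z_k,1)}.
$$

Hence $f(u_j,u_k)=f(z_k,z_j)$, and

$$
W_s=\bigg[\prod_j\frac{u_j^{1-s}}{z_j^r(1-z_j)}\prod_{j\ne k}\frac1{f(z_j,z_k)}\bigg]\cdot\bigg[\prod_{j<k}f(u_j,u_k)\prod_ju_j^{j-1}\bigg].
$$

The first bracket, the polynomial $h_{N,s}$ and the contour are symmetric in the $z_j$. So in $\oint W_sh_{N,s}$ we may replace the second bracket by its average over permutations. By Lemma 1 with $x=(1,\dots,s)$, followed by Lemma 3 and (4), this average is

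$$
\frac{\Psi_s(u_1,\dots,u_s)}{s!}=\frac{Z_s}{s!\,a^{s(s-1)}c^s}\,h_{s,s}(u_1,\dots,u_s).
$$

The first bracket equals

$$
(-1)^{s(s+1)/2}\,\frac{V(z)^2}{\prod_{j\ne k}D(z_j,z_k)}\prod_j\frac{D(z_j,1)^{s-1}}{z_j^r(z_j-1)^s}.
$$

This proves Theorem 1. ∎

## Appendix. The determinant of differential operators

This appendix is not needed for Theorems 1 and 2. It recovers the form of the result given in [1, §5.2].

Let $a=\sin(\lambda+\eta)$, $b=\sin(\lambda-\eta)$, $c=\sin2\eta$ and $\varphi(\mu)=\cot(\mu-\eta)-\cot(\mu+\eta)$. The normalized orthogonal polynomial $K_n$ of [1] is the polynomial of degree $n$ with

$$
\big(\partial^mK_n(\partial)\varphi\big)(\lambda)=\begin{cases}0,&0\le m<n,\\ n!\,\varphi(\lambda)^{n+1},&m=n.\end{cases}
$$

Put

$$
\omega(\varepsilon)=\frac{\sin\varepsilon}{t\sin(\varepsilon-2\eta)},\qquad
Q(z_1,\dots,z_s)=(-1)^s\prod_j\frac{z_j^{N-r}}{(z_j-1)^N}\prod_{j<k}\frac{(1-z_k)D(z_j,1)}{D(z_j,z_k)}.
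$$

**Corollary.**

$$
F_N^{(r,s)}=\det\big[K_{N-s+k-1}(\partial_{\varepsilon_j})\big]_{j,k=1}^s\;Q\big(\omega(\varepsilon_1),\dots,\omega(\varepsilon_s)\big)\Big|_{\varepsilon_1=\dots=\varepsilon_s=0}.
$$

*Proof.* For $r_j=r$, definition (1) gives $W_sh_{N,s}=Q\det[g_{N-s+k}(z_j)/z_j]$. By Theorem 2, it suffices to show that

$$
\oint\frac{g_{n+1}(z)\,q(z)}{z}=K_n(\partial_\varepsilon)\,q(\omega(\varepsilon))\Big|_{\varepsilon=0} \tag{11}
$$

for $0\le n<N$ and every $q$ holomorphic at $0$.

Substitute $z=z(\mu)=\omega(\eta-\mu)$. Then $z(\eta)=0$, $z(\lambda)=1$, and

$$
tz=\Delta-c\cot(\mu+\eta),\qquad tz^*=\Delta-c\cot(\mu-\eta),\qquad \frac{dz}{z}=\varphi(\mu)\,d\mu .
$$

The $m$-th derivative of $\cot$ is a polynomial of degree $m+1$ in $\cot$. So $\varphi^{(m)}=P_m(z)-P_m(z^*)$ for a polynomial $P_m$ of degree $m+1$. Thus $\varphi,\dots,\varphi^{(n)}$ form a basis of $\varphi E_{n+1}$.

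The basis $g_1,\dots,g_{n+1}$ shows that an element of this space is determined by its Taylor expansion to order $n$ at $\mu=\lambda$. Since $\varphi\,g_{n+1}=\varphi(\lambda)^{n+1}(\mu-\lambda)^n+\cdots$, the polynomial $K_n$ exists, is unique, and satisfies $K_n(\partial)\varphi=\varphi\,g_{n+1}$.

The left side of (11) is therefore $\operatorname{Res}_{\mu=\eta}\,q(z(\mu))\,K_n(\partial_\mu)\varphi(\mu)$. The function $\varphi$ has a simple pole of residue $1$ at $\eta$. Integration by parts turns the residue into $K_n(-\partial_\mu)\,q(z(\mu))\big|_{\mu=\eta}$, which is the right side of (11). ∎

## References

1. F. Colomo and A. G. Pronko, *Emptiness formation probability in the domain-wall six-vertex model*, Nucl. Phys. B 798 (2008), 340–362. arXiv:0712.1524.
2. F. Colomo and A. G. Pronko, *An approach for calculation of correlation functions in the six-vertex model with domain wall boundary conditions*, Theor. Math. Phys. 171 (2012), 641–654. arXiv:1111.4353.
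3. F. Colomo, A. G. Pronko and A. Sportiello, *Generalized emptiness formation probability in the six-vertex model*. arXiv:1605.01700.
4. L. Cantini, F. Colomo and A. G. Pronko, *Integral formulas and antisymmetrization relations for the six-vertex model*. arXiv:1906.07636.
5. F. Colomo, G. Di Giulio and A. G. Pronko, *Six-vertex model on a finite lattice: integral representations for nonlocal correlation functions*. arXiv:2107.13358.
6. N. Kitanine, J. M. Maillet, N. A. Slavnov and V. Terras, *Spin-spin correlation functions of the XXZ-1/2 Heisenberg chain in a magnetic field*, Nucl. Phys. B 641 (2002), 487–518, Proposition C1.
7. E. H. Lieb, *Residual entropy of square ice*, Phys. Rev. 162 (1967), 162–172.
8. H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, *The Bethe ansatz for the six-vertex and XXZ models: an exposition*. arXiv:1611.09909.
9. I. Fischer and F. Schreier-Aigner, *The relation between alternating sign matrices and descending plane partitions: n+3 pairs of equivalent statistics*. arXiv:2106.11568.
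10. F. Aigner, I. Fischer, M. Konvalinka, P. Nadeau and V. Tewari, *Alternating sign matrices and totally symmetric plane partitions*, Lemma 3.1. arXiv:2005.12448.
11. I. Fischer and M. Reibnegger, *A new antisymmetrizer-to-determinant formula and a conjecture of Colomo and Pronko*. arXiv:2608.24548.
12. V. Gorin and K. Liechty, *Boundary statistics for the six-vertex model with DWBC*, Comm. Pure Appl. Math. (2025).
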